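\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}

\title[A short proof of a sign criterion for positive solutions]
{A short proof of a sign criterion for positive solutions of sparse polynomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bihan, Dickenstein and Giaroli found sign conditions on Gale dual matrices which force a
square system of polynomials with real exponents to have a positive solution. We give a short
proof of their theorem, in its full generality, from Brouwer's fixed point theorem. The proof
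tests a single direction on each face of a polytope, and it shows that the sign conditions can
be weakened.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

It is sometimes possible to tell from signs alone that a real polynomial system has a positive
solution. Given a set of $n$ exponents $\A=\{a_1,\dots,a_n\}\subset\R^d$ and a matrix
$C=(c_{ij})\in\R^{d\times n}$, let $n_\A(C)$ be the number, finite or not, of solutions
$x\in\R^d_{>0}$ of
\begin{equation}\label{eq:system}
\sum_{j=1}^n c_{ij}\,x^{a_j}=0,\qquad i=1,\dots,d.
\end{equation}
The main theorem of Bihan, Dickenstein and Giaroli \cite[Theorem~3.8]{BDG} gives sign conditions
under which $n_\A(C)>0$. Our goal is to prove it in a simpler way.

Sign conditions for a unique positive solution, motivated by reaction networks, can be found in
\cite{MFRCSD,DM}. The conditions of \cite{BDG} allow several solutions. They are expressed through
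the Gale duality of Bihan and Sottile \cite{BS}, which replaces \eqref{eq:system} by a system on
an open polytope $\Delta_P$. The proof in \cite{BDG} clears the denominators of this system to get
a map defined on the closed polytope, and determines the signs of the components of that map along
the faces. It deduces that the opposite map points inwards and has no zero on the boundary, and it
concludes with a theorem on the Brouwer degree from \cite{CFMW}. The details are written out when
$C$ is uniform, meaning that no maximal minor vanishes. We know of no other proof of the general
statement. Recently, Bihan \cite{B1,B2} obtained exact formulas for the degree of
\eqref{eq:system}, which give further existence criteria. His formula on the Gale dual side
assumes that $C$ is uniform, and it is derived from a signed count of simplices in a regular
triangulation.

We keep the Gale system in its logarithmic form $\psi=0$, and we make use of the fact that $\psi$
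blows up at the boundary. On a slightly shrunken polytope, Brouwer's fixed point theorem gives a
point where $\langle\psi,w\rangle\ge0$ for all directions $w$ which do not lead out of that
polytope. But for each proper face of $\Delta_P$, the sign conditions provide one such direction
with $\langle\psi,w\rangle\to-\infty$. So the point stays away from the boundary, where all
directions are allowed, and it is a zero of $\psi$.

Thus no map has to be extended to the boundary, no vector field has to be shown to point inwards,
and no degree is used. On each face we look at one component of $\psi$ and ignore the others, and
uniformity plays no role. In exchange, we do not recover the value of the degree, which is a
by-product of the proof in \cite{BDG} but is not part of the theorem.

The general tools are classical. Applying Brouwer's theorem to a map composed with the nearest
point projection is the usual proof of the theorem of Hartman and Stampacchia on variational
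inequalities \cite{HS}, see \cite[Chapter~I]{KS}. Working on compact subsets of an open domain, with
a boundary condition that keeps the fixed point inside, is a familiar device in existence proofs
for economic equilibria (see e.g.\ \cite{N}). Our contribution is to observe that the hypotheses of
\cite{BDG} supply such a boundary condition for $\psi$.

In Section~\ref{sec:gale} we fix the notation and prove the small part of Gale duality that we
need. In Section~\ref{sec:main} we state and prove the theorem of \cite{BDG}
(Theorem~\ref{thm:main}). Section~\ref{sec:weaker} is a complement. There we record the weaker
hypothesis that the proof actually uses (Theorem~\ref{thm:weaker}), and we show in
Example~\ref{ex:hexagon} that it applies to more systems.

\section{Gale duality in logarithmic form}\label{sec:gale}

We follow the notation of \cite{BDG}, to make the comparison easy.

\subsection{The matrices}
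Let $A\in\R^{(d+1)\times n}$ be the matrix with columns $(1,a_1),\dots,(1,a_n)$. Throughout, $A$ has
rank $d+1$, $C$ has rank $d$, and $k=n-d-1\ge1$. We fix \emph{Gale dual matrices}
$B=(b_{ij})\in\R^{n\times k}$ of $A$ and $D=(d_{ij})\in\R^{n\times(k+1)}$ of $C$. This means that
their columns form bases of $\ker A$ and $\ker C$ respectively. We write the rows of $D$ as
\[
P_i=(d_{i0},\tilde P_i),\qquad \tilde P_i=(d_{i1},\dots,d_{ik}).
\]

\subsection{The polytope and its faces}
Set $p_i(y)=d_{i0}+\langle\tilde P_i,y\rangle$ for $y\in\R^k$, and
\[
\Delta_P=\{y\in\R^k\,:\,p_i(y)>0,\ i=1,\dots,n\}.
\]
We assume that $\Delta_P$ is nonempty and bounded. Being open, it is then full dimensional. For
$y\in\Delta_P$, the vector $(p_1(y),\dots,p_n(y))$ is a positive element of $\ker C$, so the
condition written ${\bf 0}\in\mathcal C^\circ$ in \cite{BDG} holds as well.

\begin{definition}\label{def:faces}
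Let $\bar I_C$ be the set of all $i$ such that $P_i$ lies on the boundary of the convex cone
generated by $P_1,\dots,P_n$. Let $\F(\Delta_P)$ be the family of the sets
\[
L(F)=\{i\in\bar I_C\,:\,p_i \text{ vanishes on } F\},
\]
where $F$ runs over the nonempty proper faces of the closure $\overline{\Delta}_P$.
\end{definition}

\begin{remark}\label{rem:faces}
If $y\in\overline{\Delta}_P$ and $L=\{i\,:\,p_i(y)=0\}$ is nonempty, then $L\in\F(\Delta_P)$.
Indeed, the linear form $\langle\,\cdot\,,(1,y)\rangle$ is nonnegative on the cone and vanishes at
$P_i$ for $i\in L$, so $L\subset\bar I_C$. Then $L=L(F)$ for the face $F\ni y$ cut out by the
equations $p_i=0$, $i\in L$.
\end{remark}

\subsection{From the Gale system to positive solutions}
The logarithmic Gale map $\psi=(\psi_1,\dots,\psi_k)\colon\Delta_P\to\R^k$ is given by
\[
\psi_j(y)=\sum_{i=1}^n b_{ij}\log p_i(y).
\]
The next lemma is one direction of \cite[Theorem~2.2]{BS}.

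\begin{lemma}\label{lem:gale}
If $\psi$ has a zero in $\Delta_P$, then $n_\A(C)>0$.
\end{lemma}

\begin{proof}
If $\psi(y)=0$, the vector $(\log p_i(y))_i$ is orthogonal to $\ker A$, so it is in the row span of
$A$. That is, $\log p_i(y)=u_0+\langle a_i,u\rangle$ for all $i$, with $u_0\in\R$ and $u\in\R^d$.
For $x=(e^{u_1},\dots,e^{u_d})$ we get $(x^{a_i})_i=e^{-u_0}(p_i(y))_i\in\ker C$, and so $x$
solves~\eqref{eq:system}.
\end{proof}

\section{Existence of positive solutions via a fixed point argument}\label{sec:main}

We use two textbook facts about a nonempty compact convex set $Q\subset\R^k$ (see
\cite[Chapter~I]{KS}). First, every $z\in\R^k$ has a unique nearest point $\pi_Q(z)$ in $Q$ for the
Euclidean norm, and the map $\pi_Q$ is continuous. The second one is Brouwer's theorem: every
continuous map $Q\to Q$ has a fixed point.

One more piece of notation is needed for the statement.

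\begin{definition}\label{def:classes}
Split $\bar I_C$ into classes $K_1,\dots,K_s$ by putting $i$ and $\ell$ together when $P_i$ and
$P_\ell$ are proportional. Let $\bar B\in\R^{s\times k}$ have entries
$\bar b_{rj}=\sum_{i\in K_r}b_{ij}$. For $L\in\F(\Delta_P)$, set
$\bar L=\{r\,:\,K_r\cap L\ne\emptyset\}$, and let $\bar B_{\bar L}$ consist of the rows of $\bar B$
indexed by $\bar L$.
\end{definition}

Within one class, the functions $p_i$ are positive multiples of each other, because they are all
positive on $\Delta_P$. In particular, $L$ is the union of the classes $K_r$ with $r\in\bar L$.

\begin{thm}[{\cite[Theorem~3.8]{BDG}}]\label{thm:main}
Let $A$ and $C$ have maximal rank, and let $B$ and $D$ be Gale dual matrices of $A$ and $C$ such
that $\Delta_P$ is nonempty and bounded. Suppose that:
\begin{enumerate}
\item For each $L\in\F(\Delta_P)$, some nonzero column of $\bar B_{\bar L}$ is nonnegative or
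nonpositive.
\item For each class $K_r$ and each $i\in K_r$, the products $\bar b_{rj}d_{ij}$, $j=1,\dots,k$,
are nonnegative and not all zero, and $d_{ij}=0$ whenever $\bar b_{rj}=0$.
\end{enumerate}
Then $n_\A(C)>0$.
\end{thm}

\begin{proof}
For small $\varepsilon>0$, the set $Q_\varepsilon=\{y\,:\,p_i(y)\ge\varepsilon,\ i=1,\dots,n\}$ is a
nonempty compact convex subset of $\Delta_P$. By Brouwer's theorem there is
$y^\varepsilon\in Q_\varepsilon$ with
\[
y^\varepsilon=\pi_{Q_\varepsilon}\bigl(y^\varepsilon-\psi(y^\varepsilon)\bigr).
\]
Let $\varepsilon\to0$ along a sequence for which $y^\varepsilon$ converges to some
$y^*\in\overline{\Delta}_P$, and put $L=\{i\,:\,p_i(y^*)=0\}$. After dropping finitely many terms,
we have $p_i(y^\varepsilon)>\varepsilon$ for all $i\notin L$. Then, for $w\in\R^k$,
\begin{equation}\label{eq:key}
\langle\tilde P_i,w\rangle\ge0\ \text{ for all } i\in L
\quad\Longrightarrow\quad
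\langle\psi(y^\varepsilon),w\rangle\ge0 .
\end{equation}
Indeed, for such a $w$ and small $t>0$ the point $y^\varepsilon+tw$ lies in $Q_\varepsilon$, so it is
no closer to $y^\varepsilon-\psi(y^\varepsilon)$ than $y^\varepsilon$ is. This reads
$\|\psi(y^\varepsilon)+tw\|^2\ge\|\psi(y^\varepsilon)\|^2$, and differentiating at $t=0$
gives~\eqref{eq:key}.

Suppose that $L\ne\emptyset$, so that $L\in\F(\Delta_P)$ by Remark~\ref{rem:faces}. Let $j$ be the
index of a column given by (1). By (2), for $i\in K_r$ the entry $d_{ij}$ is zero or has the sign of
$\bar b_{rj}$. Hence, if $e_j$ is the $j$-th standard basis vector, one of the vectors $w=\pm e_j$
satisfies
\begin{equation}\label{eq:direction}
\bar B_{\bar L}\,w \text{ is nonnegative and nonzero,}\qquad
\langle\tilde P_i,w\rangle\ge0\ \text{ for all } i\in L .
\end{equation}
Pick an index $i(r)$ in each class $K_r$. For $i\in K_r$, the functions $\log p_i$ and
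$\log p_{i(r)}$ differ by a constant. Moreover, $\log p_i(y^\varepsilon)$ tends to $-\infty$ if
$i\in L$ and stays bounded if $i\notin L$. Therefore
\[
\langle\psi(y^\varepsilon),w\rangle
=\sum_{r\in\bar L}(\bar Bw)_r\,\log p_{i(r)}(y^\varepsilon)+O(1)\ \longrightarrow\ -\infty ,
\]
which contradicts \eqref{eq:key}.

So $L=\emptyset$, and \eqref{eq:key} applies to every $w$. Taking $w=-\psi(y^\varepsilon)$ we get
$\psi(y^\varepsilon)=0$, and Lemma~\ref{lem:gale} gives $n_\A(C)>0$.
\end{proof}

\section{A weaker sign condition}\label{sec:weaker}

Conditions (1) and (2) served only to produce a vector $w$ as in \eqref{eq:direction}, and it did
not matter that $w$ was a coordinate direction. The same proof therefore gives the following
result.

\begin{thm}\label{thm:weaker}
Let $A$ and $C$ have maximal rank, and let $B$ and $D$ be Gale dual matrices of $A$ and $C$ such
that $\Delta_P$ is nonempty and bounded. If for each $L\in\F(\Delta_P)$ some $w\in\R^k$
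satisfies~\eqref{eq:direction}, then $n_\A(C)>0$.
\end{thm}

We end with a system to which Theorem~\ref{thm:weaker} applies, while Theorem~\ref{thm:main} does
not apply for any choice of Gale dual matrices.

\begin{example}\label{ex:hexagon}
Let $d=3$ and $k=2$, and consider
\begin{align*}
x_1-x_2x_3+x_2-1&=0,\\
x_1-x_1x_3+x_1^{-1}x_2^{-1}-x_2x_3&=0,\\
5x_1-4x_1x_3+4x_2x_3-3x_2&=0 .
\end{align*}
With the monomials in the order $x_1$, $x_1x_3$, $x_1^{-1}x_2^{-1}$, $x_2x_3$, $x_2$, $1$, we can take
\[
B=\left(\begin{array}{rr}
1&1\\ -1&0\\ 0&1\\ 1&0\\ -1&1\\ 0&-3
\end{array}\right),
\qquad
D=\left(\begin{array}{r|rr}
0&1&0\\ -3&2&1\\ -3&1&2\\ 0&0&1\\ 4&-1&0\\ 4&0&-1
\end{array}\right).
\]
Then $\Delta_P$ is the open hexagon with vertices $(0,4)$, $(0,3)$, $(1,1)$, $(3,0)$, $(4,0)$,
$(4,4)$. Its edges lie on the lines $p_1=0,\dots,p_6=0$, in this cyclic order, and $\bar B=B$.
Condition~\eqref{eq:direction} holds with $w=e_2$ for $L=\{1,2\},\{2,3\},\{3,4\},\{4,5\}$, with
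$w=-e_1$ for $L=\{5,6\}$, and with $w=e_1$ for $L=\{6,1\}$. For $L=\{i\}$ a suitable $w$ exists
because the $i$-th row of $B$ is not a nonpositive multiple of $\tilde P_i$. By
Theorem~\ref{thm:weaker}, the system has a positive solution.

Now suppose that some Gale dual matrices $B'$ and $D'$ satisfy the hypotheses of
Theorem~\ref{thm:main}. The polygon defined by $D'$ is a bounded section of the same cone
$\ker C\cap\R^6_{>0}$, so it is a hexagon whose edges come in the same cyclic order. Around a
convex polygon, the first coordinates of the inner normals form one positive block and one negative
block, with at most one zero at each of the two junctions. By (2), the positive entries of the
first column of $B'$ are then cyclically consecutive, and so are its negative entries. Up to sign,
this column is
\[
(\alpha+\beta,\ -\alpha,\ \beta,\ \alpha,\ \beta-\alpha,\ -3\beta),
\]
where either $\beta>0$, or $\beta=0<\alpha$. If $\beta>0$ and $\alpha\ge0$, the entries $1,3$ are
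positive and the entries $2,6$ are not. If $\beta>0>\alpha$, the entries $3,5$ are positive and the
entries $4,6$ are not. If $\beta=0<\alpha$, exactly the entries $1,4$ are positive. Each case is a
contradiction.
\end{example}

\end{document}
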